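\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\diam}{diam}

\title{\bf Empty Monochromatic Convex Quadrilaterals in Bicolored Point Sets of Sublinear Spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
Devillers, Hurtado, Károlyi, and Seara conjectured that every sufficiently large bicolored planar set in general position contains an empty monochromatic convex quadrilateral. We prove this for all sets of $N$ points whose spread is at most $cN$, where $c>0$ is an absolute constant, with no restriction on the coloring. For dense sets we obtain $\Omega(N^2)$ such quadrilaterals, which is the optimal order. Both results follow from an obstruction that applies to arbitrary sets: there is a fixed finite configuration such that \textbf{every} finite bicolored set in general position containing it has an empty monochromatic convex quadrilateral. The conjecture for sets of unrestricted spread is not settled here.
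\end{abstract}

\section{Introduction and Statement of Results}

In 1978, Erdős \cite{E} asked whether the convex polygon in the Erdős--Szekeres theorem \cite{ES} can be required to be empty. Let $P$ be a finite planar set in general position, that is, with no three points on a line. A \emph{$k$-hole} of $P$ is a set of $k$ of its points in convex position whose convex hull contains no other point of $P$. Any 5 points contain a 4-hole, and any 30 points contain a 6-hole \cite{h6}, whereas arbitrarily large sets without 7-holes exist \cite{Hort}.

In 2003, Devillers, Hurtado, Károlyi, and Seara \cite{chrom} introduced colors into this question. They showed that with two colors monochromatic 3-holes are unavoidable and monochromatic 5-holes can be avoided, and that with three colors even monochromatic 3-holes can be avoided. This leaves one case.

\vskip0.2cm
{\bf The Empty Quadrilateral Problem for Bicolored Sets.} {\it Does every sufficiently large set of red and blue points in general position contain a monochromatic 4-hole?}
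\vskip0.2cm

A positive answer was conjectured in \cite{chrom}. In the notation of Koshelev and Koshka \cite{KK}, the question is whether $h(4,0;4,0)$ exists. It is stated as open in \cite{KK,garment}. The following sets without monochromatic 4-holes have been published; see \cite{KK} for their history.

\begin{center}
\small
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Authors & Devillers et al. & Brass & Friedman & van Gulik & Huemer, Seara & Koshelev\\ \hline
Points & 18 & 20 & 30 & 32 & 36 & 46\\ \hline
\end{tabular}
\end{center}

If the quadrilateral need not be convex, the answer is positive by a theorem of Aichholzer et al. \cite{nconv}, and the exact threshold is 26 points \cite{KK}. For convex quadrilaterals, Sakai and Urrutia \cite{SU} settled the case of $r$ red and $b$ blue points with $r\ge 2b+5$. Versions that allow interior points are studied in \cite{KK,BDIMS}.

The \emph{spread} of a set is the ratio of the largest to the smallest distance between its points. The spread of $N$ points is at least of order $\sqrt N$, and sets of spread $O(\sqrt N)$ are called \emph{dense}. A 7-hole always has four vertices of one color, but Valtr \cite{V92} constructed arbitrarily large dense sets without 7-holes. So even for dense sets the problem cannot be solved by finding a large uncolored hole.

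Our main results are the following.

\begin{theorem}\label{t:spread}
There is an absolute constant $c>0$ such that every bicolored set of $N\ge2$ points in general position with spread at most $cN$ contains a monochromatic 4-hole.
\end{theorem}

\begin{theorem}\label{t:count}
For every $\alpha$ there is $c_\alpha>0$ such that, for large $N$, every bicolored set of $N$ points in general position with spread at most $\alpha\sqrt N$ contains at least $c_\alpha N^2$ monochromatic 4-holes.
\end{theorem}

The order $N^2$ cannot be improved, since the perturbed grids of Bárány and Valtr \cite{BV} have $O(N^2)$ 4-holes in total.

Both theorems come from one forbidden configuration. We say that a set \emph{has an $m$-hub}, where $m\ge4$, if there are a point $o$, a number $r>0$, and a division of the plane into $m$ equal closed angles with vertex $o$, such that at least $m$ points of the set lie within distance $r$ of $o$, and each angle contains a point of the set at distance at least $mr$ from $o$.

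\begin{theorem}\label{t:hub}
There is an integer $m$ such that every finite bicolored set in general position that has an $m$-hub contains a monochromatic 4-hole.
\end{theorem}

Nothing is assumed about the remaining points. For example, take the vertices of a regular $m$-gon and $m$ points close to its center. However many points are added in general position, and however all points are colored, a monochromatic 4-hole remains. For the same reason, the conclusion of Theorem~\ref{t:spread} holds as soon as some subset of some affine image of the set satisfies its hypothesis.

The geometric part of the proof does not involve colors. Two-sided rows are defined in Section~\ref{s:rows}.

\begin{theorem}\label{t:struct}
For every $k\ge2$ there is an integer $m$ such that every finite set in general position that has an $m$-hub contains a 7-hole or a two-sided $k$-row.
\end{theorem}

\section{Structure of the Paper}

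Section~\ref{s:rows} shows that a long two-sided row forces a monochromatic 4-hole, so that Theorem~\ref{t:hub} follows from Theorem~\ref{t:struct}. Section~\ref{s:charts} passes to a limit configuration and finds in it a cluster of points next to a long empty cone. Section~\ref{s:min} studies a minimal such cluster and proves Theorem~\ref{t:struct}. Theorems~\ref{t:spread} and~\ref{t:count} are derived in Section~\ref{s:spread}, and Section~\ref{s:concl} lists what remains open.

Several ingredients come from earlier work. The last step of Lemma~\ref{l:exist}, where affine maps merge two points of a limit set, follows an idea of Solan, Solomon, and Weiss \cite{SSW} from their work on problems of Danzer and Gowers. The count \eqref{e:count} is a weak form of the bound in \cite{SU}. Mutually avoiding sets were introduced in \cite{cross}. Lemma~\ref{l:hub} is a discrete relative of the angular density theorems of Marstrand \cite{Mar}. Limits of rescaled configurations also appear, in a different way, in Sarkar's recent paper on the big-line-big-clique conjecture \cite{Sar}.

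\section{Rows and Their Colorings}\label{s:rows}

\subsection{Basic Definitions}

Let $P$ be finite and in general position. An \emph{island} is the intersection of $P$ with a convex set. A \emph{cup} (a \emph{cap}) is a set of points on the graph of a convex (concave) function.

\begin{definition}[Facing Sets]
Two sets $A,B\subset P$, each with at least two points, \emph{face each other} if $A\cup B$ is an island and they are mutually avoiding: no line through two points of one set meets the convex hull of the other.
\end{definition}

In this case $A$ and $B$ are islands, and all points of $\conv B$ see $A$ in the same angular order. A point is \emph{behind} a line spanned by $A$ if this line separates it from $B$. A pair of points of $A$ is \emph{open} if all points of $A$ between them in the order are behind their line. A sequence $a_1<\dots<a_s$ in $A$, with $s\ge1$, is an \emph{open chain} if all pairs $a_ia_{i+1}$ are open and each inner point $a_i$ is behind the line $a_{i-1}a_{i+1}$. All three pairs of a three-point open chain are open. The same terms apply to $B$.

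\begin{lemma}\label{l:face}
Let $A$ and $B$ face each other.

{\rm(a)} The union of an open chain of $A$ and an open chain of $B$ is a hole.

{\rm(b)} Either $B$ is a hole or it contains an open chain of three points.
\end{lemma}

\begin{proof}
(a) The line through an edge of either chain has all other vertices of both chains on one side. Hence the union is in convex position. Let $a_1<\dots<a_s$ be the chain in $A$, and suppose that another point $a\in A$ lies in the convex hull of the union. Then $a$ lies on a segment from $\conv\{a_1,\dots,a_s\}$ to a point of $\conv B$. Looking from the latter point, we see that $a_i<a<a_{i+1}$ for some $i$. So $a$ is behind an edge of the hull, a contradiction. The same argument applies to $B$.

(b) If no three consecutive points of $B$ form an open chain, then all consecutive triples turn the same way. A projective map sending a point of $A$ to vertical infinity then makes $B$ a cap or a cup. Thus $B$ is an island in convex position.
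\end{proof}

\begin{definition}[Two-sided Row]
A \emph{two-sided $k$-row} is a triple $A,B,C\subset P$ with $|A|\ge k$ and $|B|=|C|=7$ such that $A\cup B$ and $A\cup C$ are islands and, in suitable affine coordinates, every line through two points of $A$ is non-vertical, passes below all of $B$, and passes above all of $C$.
\end{definition}

\subsection{Coloring a Two-sided Row}

We use the following theorem of Valtr \cite{V07}; see also \cite{Cerny}. \emph{For all $s$ and $t$, every sufficiently large set in general position with distinct abscissae contains a cup of $s$ points or a cap of $t$ points such that no point of the set lies vertically above the polygonal line joining them.}

\begin{lemma}\label{l:color}
There is an integer $k$ such that every bicolored set with a two-sided $k$-row contains a monochromatic 4-hole.
\end{lemma}

\begin{proof}
Suppose there is no monochromatic 4-hole. Then there is no 7-hole, and every monochromatic island has at most four points. It follows that
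\begin{equation}\label{e:count}
\text{an island with $i$ blue points has at most $2i+6$ red points.}
\end{equation}
Indeed, for $i=1$ a generic line through the blue point leaves at most four red points on each side. For $i\ge2$, take a line through two blue points with no blue point on one side. That side has at most four red points, and induction applies to the other side.

Let $A,B,C$ be the row. For any interval $A'$ of $A$ in the order of abscissae, $A'\cup B$ and $A'\cup C$ are islands, by the argument used in Lemma~\ref{l:face}(a). Split $A$ into 43 long intervals. They occupy disjoint angles as seen from any point of $B\cup C$. So each of the 42 lines spanned by $B$ or by $C$ meets the convex hull of at most one interval. Replacing $A$ by an interval missed by all these lines, we may assume that $A$ faces both $B$ and $C$. We call a pair or a chain of $A$ \emph{open upward} if it is open with respect to $B$, and \emph{open downward} if it is open with respect to $C$.

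The set $B$ contains both colors. By Lemma~\ref{l:face}(b) it contains an open chain of three points, and hence a monochromatic open pair. By Lemma~\ref{l:face}(a), no monochromatic three-point chain of $A$ is open upward, and one of the colors, say blue, has no pair that is open upward. Similarly, no monochromatic three-point chain is open downward, and one of the colors has no pair that is open downward.

\smallskip
\emph{Case 1: no red pair is open downward.} Consecutive points form a pair that is open in both directions, so the colors alternate. Each inner red point lies above the segment joining its neighbors, and each inner blue point lies below the segment joining its neighbors. Hence any two successive red points form a pair that is open upward. Three successive red points therefore cannot form a cup, so all red points form a cap. In the same way, all blue points form a cup. Four successive inner red points lie in the convex region strictly above this cup, so they form a hole. This is a contradiction.

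\smallskip
\emph{Case 2: no blue pair is open downward.} Between two successive blue points there is a red point above their segment and a red point below it. Among any five consecutive points one is blue. So for large $k$ we may apply Valtr's theorem to the blue points of $A$ with $s=6$ and $t=18$.

If it gives a cup, the convex region above the cup contains no blue point of $A$ and at least five red ones. This is impossible.

Otherwise we have a blue cap $c_1,\dots,c_{18}$ with no blue point of $A$ above it. Restrict $A$ to the closed vertical slab from $c_1$ to $c_{18}$. If it now has $j$ blue points, then it has at least $2j-2$ red points. Let $\ell_i$ be the affine function whose graph passes through $c_{2i-1}$ and $c_{2i}$, and put $f=\min(\ell_1,\dots,\ell_9)$. Vertical lines through the breakpoints of $f$ divide the region strictly above its graph into nine convex pieces without blue points. Two successive red points of one piece form a pair that is open upward, because all points between them lie on or below the corresponding $\ell_i$. So the points of one piece form a red cap that is an island, and there are at most three of them.

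The region strictly below the graph of $f$ is convex and contains $j-18$ blue points. By \eqref{e:count}, the total number of red points is at most
\[
27+2(j-18)+6=2j-3,
\]
a contradiction.
\end{proof}

Lemma~\ref{l:color} and Theorem~\ref{t:struct} together imply Theorem~\ref{t:hub}.

\section{The Limit Configuration and Exposed Charts}\label{s:charts}

In this section and the next, we fix $k\ge2$ and suppose that Theorem~\ref{t:struct} fails. Thus for every large $n$ there is a set $P_n$ with an $n$-hub, no 7-hole, and no two-sided $k$-row.

\subsection{Passing to the Limit}

Let $o$ and $r$ be the center and the radius of the hub of $P_n$. For a point $z$ of the plane, let $\rho(z)$ be the least radius of a closed disc about $z$ containing at least $k$ points of $P_n$. Then $\rho(o)\le r$. Starting at $o$, move from $z$ to $z'$ whenever $|z-z'|\le\sqrt n\,\rho(z)$ and $\rho(z')\le\rho(z)/2$. The process stops within distance $2\sqrt n\,r$ of $o$. Take the final point as the origin, and rescale so that $\rho=1$ there.

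Now the unit disc contains at least $k$ points, while every disc of radius $1/2$ centered within distance $\sqrt n$ of the origin contains fewer than $k$. The outer points of the hub are at distance at least $n-2\sqrt n$, and their directions are $O(n^{-1/2})$-dense. Consequently:
\begin{itemize}
\item[(R)] in every fixed open angle, the number of points of $P_n$ tends to infinity.
\end{itemize}

Label the points of $P_n$ by increasing distance from the origin. Along a subsequence, each labeled point converges or tends to infinity, and the line through any two convergent points has a limit direction. The limit points form a locally finite multiset $X$ with at least $k$ points and with all multiplicities less than $k$. Points of $X$ are always counted with multiplicity. For large $n$, a fixed compact set contains only those points of $P_n$ whose limits belong to it.

\begin{definition}[Exposed Chart]
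A \emph{chart} is a system of affine coordinates. In a chart, put
\[
Q=[-1,1]^2,\qquad T_M=\{(x,y):\ 1<x<M,\ |y|<x\}.
\]
The chart is \emph{$M$-exposed} if $Q$ contains at least $k$ points of $X$ and $T_M$ contains none. It is \emph{doubly $M$-exposed} if, in addition, $-T_M$ contains none.
\end{definition}

\subsection{Doubly Exposed Charts}

Put $G=10^6k^2$.

\begin{lemma}\label{l:double}
There is no doubly $G$-exposed chart.
\end{lemma}

\begin{proof}
Suppose there is one, and divide both coordinates by 100. Then $k$ points of $X$ lie in $[-0.01,0.01]^2$, and no point satisfies $0.01<|x|<10^4k^2$ and $|y|<|x|$. Let $X_0$ be the part of $X$ with $|x|\le1$. We first choose a thin strip in which the order of the points is stable under small rotations.

For an affine function $\ell$, put $\|\ell\|=\max_{|x|\le1}|\ell(x)|$. Let $\omega(\ell)$ be the least $w\ge0$ such that at least $k$ points of $X_0$ satisfy $|y-\ell(x)|\le w$. The function $\omega$ is continuous, and $\omega(0)\le0.01$. Starting at $0$, move from $\ell$ to $\tilde\ell$ whenever $\|\ell-\tilde\ell\|\le5\omega(\ell)$ and $\omega(\tilde\ell)\le\omega(\ell)/2$. At the end of this process, or in its limit, we obtain $\ell(x)=a+tx$ with $\|\ell\|\le0.1$ such that either $\omega(\ell)=0$ or no move is possible.

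We claim that there are $w\in(0,0.01]$, $s\in[t-w,t+w]$, and $u\in[2w,3w]$ with the following properties, where $\theta=w/(200k^2)$ and $g(x,y)=|y-a-sx|$:
\begin{enumerate}
\item[(i)] $|g-u|\ge4\theta$ on $X_0$, and at least $k$ points of $X_0$ satisfy $g<u$;
\item[(ii)] the limit slope of each pair of these points differs from $s$ by at least $4\theta$.
\end{enumerate}

If $\omega(\ell)>0$, take $w=\omega(\ell)$. The strip $|y-\ell(x)|\le5w$ is a union of ten strips of half-width $w/2$. Since no move is possible, it contains fewer than $10k$ points of $X_0$. Each of their fewer than $50k^2$ pairs forbids an interval of length $8\theta$ for $s$, so $s$ can be chosen. Each of these points then forbids an interval of length $8\theta$ for $u$, so $u$ can be chosen. All other points of $X_0$ have $g>4w$, and at least $k$ points have $g\le2w$.

If $\omega(\ell)=0$, take $w$ so small that all points of $X_0$ in the strip $|y-\ell(x)|\le5w$ lie on the graph of $\ell$, and no limit slope of a pair of them, other than $t$, is within $2w$ of $t$. Then $s=t+w$ and $u=3w$ satisfy (i) and (ii). This proves the claim.

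Consider the convex regions
\[
V^\pm=\{(x,y):\ \pm x\ge-1,\ \ g(x,y)\le u+\theta(1\pm x)\}.
\]
Their parts with $1\le|x|\le2000k^2$ satisfy $|y|<|x|$, so they miss $X$, and they miss $P_n$ for large $n$. By (i), for large $n$ their parts with $|x|\le1$ contain the same set $A\subset P_n$, where $|A|\ge k$ and $g<u$ on $A$. By (R), both regions contain many further points of $P_n$. Let $B$ consist of the first seven further points of $V^+$ in lexicographic order, and $C$ of the last seven further points of $V^-$. Then $A\cup B$ and $A\cup C$ are islands.

The slope of a segment from a point of $A$ to a point $(x,y)\in B\cup C$ differs from $s$ by at most
\[
\frac{2u+\theta(|x|+1)}{|x|-1}\le\frac{1200k^2\theta}{2000k^2-1}+2\theta<3\theta .
\]
By (ii), for large $n$ no line spanned by $A$ has a slope within $3\theta$ of $s$. So each such line has $B$ on the side to which the vector $(1,s)$ points, and $C$ on the other side. Taking $(1,s)$ as the upward direction, we obtain a two-sided $k$-row in $P_n$, a contradiction.
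\end{proof}

\subsection{Existence of Exposed Charts}

\begin{lemma}\label{l:exist}
For every integer $M\ge2$ there is an $M$-exposed chart.
\end{lemma}

\begin{proof}
Suppose not. Then $X$ is infinite. All constants in this proof may depend on $k$ and $M$. Ellipses are closed regions, and $\lambda E$ denotes the dilate of $E$ about its center.

\smallskip
\emph{Step 1. In any chart, if the unit disc contains $N\ge10kM$ points of $X$, then some unit disc centered in $R=[2,3M+1]\times[-3,3]$ contains at least $c_1N$ points, where $c_1>0$.}

Put $w=10k/N$. Choose one of the $N$ points $p=(x_p,y_p)$ and a number $t$ with $|t|\le1/(3M)$, uniformly and independently. Consider the chart
\[
x'=\frac{x-x_p}{3},\qquad y'=\frac{y-y_p-t(x-x_p)}{w}.
\]
For fixed $t$, the values of $y-tx$ on the disc are covered by at most $5/w$ intervals of length $w$. The intervals with fewer than $k$ points account for at most $5k/w=N/2$ points. So with probability at least $1/2$ the square $Q$ of the new chart contains $k$ points, and then its region $T_M$ must contain a point of $X$.

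This region lies in $R$. A fixed point $q$ belongs to it only if the slope of $pq$ is within $w/3$ of $t$, which has probability at most $Mw$. Therefore $|X\cap R|\ge 1/(2Mw)=N/(20kM)$. It remains to cover $R$ by boundedly many unit discs centered in $R$.

\smallskip
\emph{Step 2. There is a constant $C$ such that $Y=X$ satisfies}
\begin{equation}\label{e:doub}
|Y\cap\intr 2E|\le C\,(|Y\cap E|+1)\qquad\text{\emph{for every ellipse $E$}}.
\end{equation}

We may assume that $E$ is the unit disc and that $N=|X\cap2E|$ is large. Put $\delta=1/(100M)$. Some disc of radius $\delta$ centered in $2E$ contains $\Omega(N)$ points. While its center is at distance $d\ge1/2$ from the origin, apply Step~1 to this disc with the first axis pointing toward the origin. The new disc retains a fixed fraction of the number of points, and the squared distance of its center from the origin is at most $(d-2\delta)^2+9\delta^2\le(d-\delta)^2$. After at most $2/\delta$ steps the disc lies in $E$. Hence $|X\cap E|=\Omega(N)$.

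\smallskip
\emph{Step 3. No infinite locally finite multiset satisfies \eqref{e:doub}.}

Iterating \eqref{e:doub} gives $|Y\cap\lambda E|\le C_\lambda(|Y\cap E|+1)$ for each $\lambda>0$. Fix an integer $N_0>C_4$. Let $\mathcal Y$ be the family of all locally finite multisets that have at least $N_0$ points and satisfy \eqref{e:doub}. It contains $X$ and is invariant under affine bijections.

No $Y\in\mathcal Y$ has $N_0$ points on a line. Otherwise, enclose these points in a very thin ellipse $E$ with major axis on that line. By local finiteness, its translate $E'$ by three minor semi-axes misses $Y$. But $E\subset4E'$, which gives $N_0\le C_4$.

In particular, multiplicities are bounded throughout $\mathcal Y$. Choose $Y\in\mathcal Y$ with a point of the largest possible multiplicity $j$. Place this point at the origin and a different point of $Y$ at $(1,0)$. For large $L$, let $E_L$ be the ellipse $x^2/L^2+y^2/w_L^2\le1$, where $w_L$ is the least number for which it contains at least $N_0$ points. We have $w_L>0$ by the preceding paragraph. The ellipse $\frac12E_L$ contains fewer than $N_0$ points, so $|Y\cap\lambda E_L|\le C_{2\lambda}N_0$ for every $\lambda$.

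Hence the images of $Y$ under $(x,y)\mapsto(x/L,y/w_L)$ converge, along a subsequence, to a locally finite multiset with at least $N_0$ points. This multiset satisfies \eqref{e:doub}, because the set on the left of \eqref{e:doub} is open and the set on the right is compact. So it belongs to $\mathcal Y$. Its multiplicity at the origin is at least $j+1$, a contradiction.
\end{proof}

\section{Minimal Exposed Charts and Empty Heptagons}\label{s:min}

Call an $M$-exposed chart with square $Q$ \emph{minimal} if no $M$-exposed chart has a square $Q'$ with $Q'\subset MQ$ and $\diam Q'\le\frac12\diam Q$. Here the diameters are measured in the original Euclidean plane. Minimal charts exist. Otherwise, starting from Lemma~\ref{l:exist}, we would obtain squares that converge to a point and each contain $k$ points of $X$. This is impossible, since $X$ is locally finite and its multiplicities are less than $k$.

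Let $X_M$ be $X$ written in the coordinates of a minimal $M$-exposed chart. Along a subsequence $M\to\infty$, the sets $X_M$ converge to a closed set $F$ in the following sense: every point of $F$ is a limit of points of $X_M$, and every compact set missing $F$ misses $X_M$ for large $M$. The set $F$ need not be discrete. It misses the open set
\[
T=\{(x,y):\ x>1,\ |y|<x\}.
\]
The directions $(1,s)$ with $|s|<1$ will be called \emph{forward}. If $K$ is compact and $\Gamma$ is a closed cone of forward directions, then $(K+\Gamma)\setminus T$ is compact.

\subsection{Forward Strips}

\begin{lemma}\label{l:iso}
Let $z\in F$. If some open angle with vertex $z$ contains a forward ray and misses $F$, then $z$ is an isolated point of $F$.
\end{lemma}

\begin{proof}
Let $(1,s)$ be the direction of the ray. For small $\varepsilon>0$, consider the chart
\[
x'=\frac{x-x_z}{\varepsilon},\qquad y'=\frac{y-y_z-s(x-x_z)}{\varepsilon^2},
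\]
and mark its regions with primes. We have $Q'\subset z+\frac12Q$. The closure of $T'$ lies in the given angle, and its part outside $T$ is compact. For large $M$, this compact part misses $X_M$, and $T'_M\cap T\subset T_M$. So $T'_M$ misses $X_M$. If $z$ were not isolated, $Q'$ would contain $k$ points of $X_M$ for large $M$. This would contradict minimality.
\end{proof}

\begin{lemma}\label{l:strip}
Every open strip with a forward direction meets $F$ in an unbounded set.
\end{lemma}

\begin{proof}
After a shear, the direction is $(1,0)$. Let $I$ be the open set of all numbers $y_0$ such that some open horizontal strip containing the line $y=y_0$ meets $F$ in a bounded set. Suppose that $I\ne\emptyset$.

We claim that, after a translation and possibly a reflection of the $y$-axis, there is $\eta>0$ such that $[2\eta,6G\eta]\subset I$ and some fixed bounded part of the strip $|y|<\eta$ contains $k$ points of $X_M$ for all large $M$. If $I=\mathbb R$, take $\eta$ so large that the strip contains the original square $Q$. Otherwise we may assume that $0\notin I$ and $(0,\beta)\subset I$ for some $\beta>0$. Take $\eta<\beta/(6G)$. The strip $|y|<\eta$ then contains infinitely many points of $F$, and the claim follows.

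Choose $D$ so large that the bounded part lies in $|x|<D$, and that $F$ misses both half-strips
\[
\{x\le-4D,\ \ 2\eta\le y\le6G\eta\},\qquad \{x\ge4D,\ \ -6G\eta\le y\le-2\eta\}.
\]
For the first this is possible because $[2\eta,6G\eta]$ is a compact subset of $I$. The second lies in the image of $T$ when $D$ is large. In the chart
\[
x'=\frac{x}{4D},\qquad y'=\frac{y+\eta x/D}{2\eta},
\]
the square contains the rectangle $|x|<D$, $|y|<\eta$, and the closures of $-T_G$ and $T_G$ lie in the two half-strips. For large $M$ this gives a doubly $G$-exposed chart, contrary to Lemma~\ref{l:double}.
\end{proof}

We will use the following consequence. Draw an open strip $\Sigma$ with its forward direction pointing vertically up.
\begin{itemize}
\item[(H)] The set $F\cap\Sigma$ has a highest point. Its highest points are isolated in $F$, and there are finitely many of them.
\end{itemize}
Indeed, $F\cap\Sigma$ is nonempty by Lemma~\ref{l:strip}, and it is bounded above because $F$ misses $T$. Let $z$ be a highest point of its closure. A ray from $z$ that is tilted slightly from the vertical into $\Sigma$ stays in the empty part of $\Sigma$ until it has entered $T$ for good. By Lemma~\ref{l:iso}, $z$ is isolated in $F$, and hence $z\in F\cap\Sigma$. The highest points form a compact set of isolated points, which is finite.

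\subsection{Open Cups}

\begin{lemma}\label{l:cup}
Let $J$ be an open interval of forward directions, and let $I$ be an open segment of the $y$-axis. There are a set $S$ of four isolated points of $F$ and an open interval $J'\subset J$ such that, for each $d\in J'$:

{\rm(a)} all four points are vertices of the region $\conv S+\mathbb R_{\ge0}d$, and this region contains no other point of $F$;

{\rm(b)} every line of direction $d$ that meets $\conv S$ meets $I$.
\end{lemma}

\begin{proof}
Call a line \emph{admissible} if it meets $I$ and its direction belongs to $J$. This is an open condition. Take an open strip formed by parallel admissible lines, draw it vertically, and let $p$ be a highest point of $F$ in it. Let $z$ be a highest point of $F$ in a very thin open substrip that has $p$ on its boundary. Since $p$ is isolated, $z$ stays at least a fixed distance below $p$ as the width of the substrip tends to zero. So the line $zp$ tends to the vertical line through $p$. For a thin enough substrip, the line $zp$ is admissible, and the ray from $z$ through $p$ meets $F$ only in $z$ and $p$.

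Now draw this ray vertically, with horizontal coordinate $\xi=0$. The points $z$ and $p$ are isolated, and the ray eventually lies deep in $T$. So for small $\eta>0$, all points of $F$ in the strip $-\eta<\xi<0$ are lower than $z$. Let $u$ be the rightmost highest point of $F$ in this strip. Let $q$ be a highest point of $F$ in the strip $\xi(u)<\xi<0$. Then $q$ is lower than $u$.

Put $S=\{u,q,z,p\}$. The region between the lines $\xi=\xi(u)$ and $\xi=0$, on or above the polygonal line $uqz$, meets $F$ exactly in $S$. Tilt the upward direction slightly to the left, to a direction $d$. Then $p$ also becomes a vertex of $\conv S+\mathbb R_{\ge0}d$. For small tilts no other point of $F$ enters this region, because $F\setminus S$ is closed and only a bounded part of the region lies outside $T$. This gives (a). If $\eta$ and the tilt are small enough, every line of direction $d$ meeting $\conv S$ is admissible, which gives (b).
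\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:struct}]
Apply Lemma~\ref{l:cup} to 22 disjoint segments of the $y$-axis, each time using the interval of directions obtained in the previous step. We obtain sets $S_1,\dots,S_{22}$ and a closed convex cone $\Gamma$ of forward directions, with nonempty interior, such that (a) holds for every $S_i$ and every direction of $\Gamma$. By (b), no line with a direction in $\Gamma$ meets two of the sets $\conv S_i$.

Take a closed convex cone with nonempty interior whose directions are interior to $\Gamma$. Let $V$ be a translate of it containing all $S_i$ in its interior. Choose $x_0$ so large that $v-a\in\intr\Gamma$ for every point $v$ of $V_0=V\cap\{x\ge x_0\}$ and every point $a$ within distance 1 of some $\conv S_i$.

Surround each point of each $S_i$ by an open disc of radius $\varepsilon<1$ contained in $V$. A \emph{transversal} of $S_i$ consists of one point from each of its four discs. Let $R_i$ be the compact set of points with $x\le x_0$ that are within distance $\varepsilon$ of $\conv S_i+\Gamma$. For small $\varepsilon$ the following hold.
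\begin{enumerate}
\item $F\cap R_i=S_i$.
\item With a direction of $\Gamma$ drawn upward, every transversal is a cup, and $V_0$ lies above every line spanned by it.
\item No line with a direction in $\Gamma$ meets the convex hulls of transversals of two different sets $S_i$.
\end{enumerate}

Choose $M$ large, then $n$ large, and write $P_n$ in the coordinates of $X_M$. Every disc contains a point of $P_n$. By property~1, all points of $P_n\cap R_i$ lie in the four discs of $S_i$. By (R), $V_0$ contains at least seven points of $P_n$. Let $B$ consist of the first seven in lexicographic order.

Choose a transversal $A_i\subset P_n$ of $S_i$ for which $\conv(A_i\cup B)$ contains the fewest points of $P_n$. We claim that $A_i\cup B$ is an island. The part of the hull with $x\ge x_0$ lies in $V_0$, so by the choice of $B$ it contains no other point of $P_n$. The rest of the hull lies in $R_i$. Thus any further point of $P_n$ in the hull lies in one of the four discs, and it can replace the point of $A_i$ in that disc. By property~2, the replaced point was a vertex of the hull, so the number of points in the hull decreases. This proves the claim.

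A line through two points of $B$ that meets some $\conv A_i$ has a direction in $\Gamma$. By property~3, it meets only one of these hulls. There are 21 such lines, so some $\conv A_i$ is missed by all of them. Then $A_i$ and $B$ face each other, and $A_i$ is an open chain of four points. By Lemma~\ref{l:face}, either $B$ is a 7-hole, or three points of $B$ form a 7-hole together with $A_i$. This contradicts the choice of $P_n$.
\end{proof}

\section{Sets of Sublinear Spread}\label{s:spread}

\begin{lemma}\label{l:hub}
Let $m\ge4$. Every set of spread $\Delta$ with more than $32m^3\Delta$ points has an $m$-hub.
\end{lemma}

\begin{proof}
Let the smallest distance be 1, so that the diameter is $\Delta$. For a point $p$ of the set, let $r(p)\in[1,\Delta]$ be the least radius of a closed disc about $p$ containing at least $m$ points. Divide the plane into $m$ equal closed angles at the origin. For such an angle $W$, call $p$ \emph{poor for $W$} if $p+W$ contains no point of the set at distance at least $m\,r(p)$ from $p$. A point that is not poor for any angle is the center of an $m$-hub.

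Fix $W$ and a power of two $\lambda\in[1,\Delta]$, and consider the points that are poor for $W$ and satisfy $\lambda\le r(p)<2\lambda$. Cover them by at most $2\Delta/\lambda$ strips of width $\lambda$ parallel to the axis of $W$. If $q$ is at least $2m\lambda$ further than $p$ along one strip, then $q\in p+W$ and $|pq|>m\,r(p)$. So the points under consideration in one strip fit in a $\lambda\times2m\lambda$ rectangle. This rectangle consists of $8m$ squares of side $\lambda/2$. Each square has diameter less than $\lambda$, so it contains fewer than $m$ of these points.

We have thus counted at most $16m^2\Delta/\lambda$ points. Summing over $\lambda$ and $W$ gives at most $32m^3\Delta$ poor points.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:spread}]
Take $m$ from Theorem~\ref{t:hub}, put $c=1/(33m^3)$, and apply Lemma~\ref{l:hub}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:count}]
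Scale the set $P$ to diameter 1 and place it in the unit disc. Implied constants depend only on $\alpha$. By a packing argument, each $p\in P$ has $O(N\delta^2)$ other points within distance $\delta$, for every $\delta>0$. Hence
\[
\sum_{q\in P,\ 0<|pq|\le\delta}\frac1{|pq|}=O(N\delta).
\]

Let $L$ be a large constant, let $N\ge L$, and put $w=L/N$. Choose a strip of width $w$ with a uniform direction and with central line at a uniform signed distance in $[-2,2]$ from the origin. Let $Z$ be the number of points in it, so that $\mathbb EZ=L/4$. Two points at distance $d$ both lie in the strip, with transverse coordinates differing by at most $\beta w$, with probability $O(\beta w^2/d)$. The expected number of such pairs with $d\le\delta$ is therefore
\begin{equation}\label{e:pairs}
O(L^2\beta\delta).
\end{equation}
With $\beta=\delta=1$ this gives $\mathbb EZ^2=O(L^2)$. By the Paley--Zygmund inequality, $Z\ge L/8$ with probability at least $3\kappa$, where $\kappa>0$ depends only on $\alpha$.

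Stretch the strip transversally to width 1. By \eqref{e:pairs} and Markov's inequality, there is $\gamma>0$, depending only on $\alpha$, such that each of the following events has probability at most $\kappa$:
\begin{itemize}
\item more than $L/16$ pairs in the strip are at stretched distance at most $\gamma/\sqrt L$;
\item some pair in the strip is at original distance at most $\gamma/L^2$.
\end{itemize}
So with probability at least $\kappa$, we have $Z\ge L/8$ and neither event occurs. In that case, omitting one point of each close pair leaves at least $L/16$ points whose stretched spread is at most $3\sqrt L/\gamma$. Fix $L$ so large that Lemma~\ref{l:hub} applies to this subset, with $m$ from Theorem~\ref{t:hub}. Then the stretched set of \emph{all} points in the strip has an $m$-hub, and so it contains a monochromatic 4-hole. This is also a hole of $P$, and its vertices are more than $\gamma/L^2$ apart.

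Any fixed hole of this kind lies in the random strip with probability $O(w^2L^2/\gamma)=O(N^{-2})$. Hence there are $\Omega(N^2)$ of them.
\end{proof}

\section{Conclusion}\label{s:concl}

We have proved the conjecture of Devillers, Hurtado, Károlyi, and Seara for all sets of spread at most $cN$, and determined the order of the minimum number of monochromatic 4-holes in dense sets. For arbitrary sets, Theorem~\ref{t:hub} and Lemma~\ref{l:hub} restrict every possible counterexample: in each of its affine images, each subset of spread $\Delta$ has only $O(\Delta)$ points.

The existence of $h(4,0;4,0)$ and $h_{isl}(4,0;4,0)$ remains open. Our argument needs distant points in all directions, and a set can fail to provide them in every affine image. The proof also uses compactness and gives no numerical value of $m$. Finally, it relies on affine maps of the plane, so it does not decide whether an analogous obstruction exists for the signotopes studied in \cite{KK}.

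\vskip0.2cm
\noindent\textbf{Open Question.} Does the conclusion of Theorem~\ref{t:spread} hold for all sufficiently large sets of spread at most $N^C$, for every fixed $C$?

\end{document}
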